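\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{main1}{Theorem~\ref{thm:area}}
\newtheorem*{main2}{Theorem~\ref{thm:random}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Vt}{V_{\mathrm{tet}}}
\newcommand{\Vo}{V_{\mathrm{oct}}}
\newcommand{\fn}[1]{\lVert #1\rVert_{\mathrm{fill}}}

\begin{document}

\title{On the volumes of generic weaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K10, 57K32, 60F05}
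\keywords{Links in the thickened torus, Hyperbolic volume, Random links}

\begin{abstract}
A weave is a link in the thickened torus whose diagram is a square grid.
We prove an area law for the hyperbolic volume of a generic weave.
If the diagram is cut into rectangles and each rectangle is closed up into a weave,
then the total volume changes by at most the length of the cuts times a power of a logarithm.
We deduce that a random $n \times n$-weave has volume $vn^{2} + O(n \log^{4} n)$ for a constant $v>0$,
and that the volume of a random oblong weave is approximately Gaussian.
The proof cuts an efficient fundamental cycle along essential surfaces
and reglues it by means of subsurface projections of chains.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

The pattern of a woven fabric is a matrix of zeros and ones,
which records whether the warp or the weft lies on top at each crossing.
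An $m \times n$ matrix, repeated periodically, defines a link in the thickened torus $T^{2} \times I$,
called an $m \times n$-weave.
Yoshida \cite{Yoshida26} determined which weaves are hyperbolic
and showed that almost all $n \times n$-weaves are.
He asked how the volume can be expressed in terms of the matrix,
and how it is distributed when $m$ and $n$ are large \cite[Question 5.2]{Yoshida26}.

Estimates of volume from a diagram usually leave a multiplicative gap.
This is the case for Lackenby's bounds for alternating links \cite{Lackenby04},
and for Obeidin's bounds on the expected volume of a random alternating link \cite{Obeidin16}.
Sharp asymptotics hold for links that approach the infinite plain weave \cite{CKP16}
and for the random manifolds of Petri and Raimbault \cite{PR20},
whose geometry is modelled on regular ideal octahedra.
Viaggi \cite{Viaggi21} proved a law of large numbers for the volumes of random mapping tori
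and Heegaard splittings of a fixed genus.
A weave is a stratified link in the sense of Cremaschi, Rodr\'{\i}guez-Migueles, and Yarmola \cite{CRY19},
who compared the volumes of such links with distances in the pants graph,
with constants that depend on the surface.
For a large random weave the surface grows with the link,
the diagram is far from alternating, and no model geometry is available.
To our knowledge, it was not known whether the volume per crossing converges.

In this paper, we show that the volume of almost every weave is nearly a sum of local contributions.
A \emph{swatch} of a weave is the weave defined by a rectangular block of its matrix.
A weave is \emph{$k$-generic} if no two wefts are comparable along any $k$ consecutive warps,
and no two warps are comparable along any $k$ consecutive wefts (see Section~\ref{section:chain}).
Almost all $n \times n$-weaves are $k$-generic with $k = O(\log n)$.

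\begin{main1}
There is a universal constant $C$ with the following property.
Let $L$ be a $k$-generic $m \times n$-weave.
Cut its diagram into $r$ columns and $s$ rows, each of width at least $2k$,
and let $L_{ab}$ be the resulting swatches. Then
\[
\Bigl| \vol(L) - \sum_{a,b} \vol(L_{ab}) \Bigr| \leq C k (rn+sm) \log(mn).
\]
\end{main1}

The quantity $rn+sm$ is the total length of the cuts.
For example, the volume of almost every $n \times n$-weave is, up to a factor $1+o(1)$,
the sum of the volumes of its swatches of side about $\log^{3} n$.

Let $V_{m,n}$ be the volume of a random $m \times n$-weave
in which the warp lies on top with probability $p$, independently at each crossing.

\begin{main2}
Let $0<p<1$, $A \geq 1$, and $\varepsilon>0$.
There are a number $v(p) \geq p(1-p)\Vo$ and a constant $C = C(p,A,\varepsilon)$
such that the following hold for $m,n \geq 2$.
\begin{enumerate}
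\item $|\bbE V_{m,n} - v(p)mn| \leq C(m+n)\log^{2}(mn)$.
\item If $n \leq m \leq n^{A}$, then $\|V_{m,n} - \bbE V_{m,n}\|_{L^{4}} \leq C\sqrt{mn}\,\log^{3}(mn)$.
\item If $n^{1+\varepsilon} \leq m \leq n^{A}$, then the law of $V_{m,n}$ is within Wasserstein distance
$C\sqrt{mn}/\log(mn)$ of the normal law with the same mean and variance.
\end{enumerate}
\end{main2}

Here $\Vo$ is the volume of the regular ideal octahedron.
Taking $p=1/2$, we find that all but a vanishing proportion of the $2^{n^{2}}$ diagrams of $n \times n$-weaves
have volume $v(1/2)n^{2} + O(n\log^{4} n)$.
We also show that the standard deviation is at least of order $\sqrt{mn}$
on average over a compact interval of values of $p$,
so the power of $mn$ in (2) cannot be lowered.
We do not prove such a lower bound for each fixed $p$,
and we do not prove a Gaussian limit for square weaves.

In Section~\ref{section:chain}, we express the volume by ideal chains
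and show that a few consecutive warps almost determine a chain that passes through them.
The projections used there are chain-level versions of those of Masur and Minsky \cite{MM00}
and of Disarlo and Parlier \cite{DP19}.
The reason they do not increase norms is taken from the proof of Gromov's additivity theorem in \cite{BBFIPP14}.
Filling norms were related to the volumes of mapping tori in \cite{BF22}.
In Section~\ref{section:cut}, we cut Thurston's smeared cycle \cite[Chapter 6]{Thurston78} along essential surfaces.
In Section~\ref{section:area}, we combine the two tools to prove the area law.
In Section~\ref{section:random}, we apply it to random weaves.
In Section~\ref{section:question}, we list some problems that remain open.

\section{Ideal chains and their projections}
\label{section:chain}

In this section, we fix notation and prove the key estimate, Proposition~\ref{prop:projection}.
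Until Section~\ref{section:random}, the letter $C$ denotes a universal constant whose value may change.
We write $\Vt$ for the volume of the regular ideal tetrahedron.

An $m \times n$-weave $L$ has $m$ warps and $n$ wefts.
It is given by a crossing function $c \colon \{1,\dots,m\} \times \{1,\dots,n\} \to \{0,1\}$,
where $c(i,j)=1$ if the $i$-th warp passes over the $j$-th weft.
Two warps are \emph{comparable} if one of their functions $c(i,\cdot)$ is pointwise at most the other,
and similarly for wefts.
The volume $\vol(L)$ is the total volume of the hyperbolic JSJ pieces of the complement.
We use two facts from \cite[Corollary 3.3 and Section 5.2]{Yoshida26}.
First, $\vol(L) \leq \Vo\, mn$.
Second, if $m,n \geq 2$ and no two adjacent warps or wefts are comparable, then $L$ is hyperbolic.

A \emph{swatch} of $L$ is the weave defined by restricting $c$ to a product of two intervals.
For $2 \leq k \leq \min(m,n)$, we call $L$ \emph{$k$-generic}
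if no $k \times n$ swatch has two comparable wefts and no $m \times k$ swatch has two comparable warps.
In this case, every swatch with both sides at least $k$ is hyperbolic.

\subsection{Warp curves}

Straighten the wefts into circles $S^{1} \times \{\text{point}\}$ in $S^{1} \times (S^{1} \times I)$.
Their exterior is $S^{1} \times S$, where $S$ is an annulus with $n$ holes.
The $i$-th warp becomes $\{x_{i}\} \times \gamma_{i}$,
where the simple closed curve $\gamma_{i}$ runs once around the annulus,
above or below each hole as prescribed by $c(i,\cdot)$.
A curve of this form that comes from a non-constant function is called a \emph{warp curve}.
Warp curves are non-peripheral and pairwise non-isotopic,
as one sees from the way they partition the components of $\partial S$.
If $L$ is hyperbolic, then each $\gamma_{i}$ is a warp curve and $\gamma_{i} \neq \gamma_{i+1}$
\cite[Theorem 3.2]{Yoshida26}.

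Identify the interior of $S$ with a hyperbolic surface $\bbH^{2}/\Gamma$ of finite area,
and realize each warp curve as a geodesic with a fixed orientation.
A collection of warp curves \emph{fills} if every closed geodesic crosses one of them transversely.

\begin{lem}
\label{lem:fill}
The warp curves of a hyperbolic weave fill.
\end{lem}
\begin{proof}
Otherwise, some closed geodesic is homotopic to a loop $\delta$ disjoint from all the $\gamma_{i}$.
The singular torus $S^{1} \times \delta$ gives a subgroup $\bbZ^{2}$ of the link group
that injects into $\pi_{1}(S^{1} \times S) = \bbZ \times \Gamma$.
This subgroup must be peripheral.
However, the image of a peripheral subgroup in $\bbZ \times \Gamma$
either is cyclic or projects to a parabolic subgroup of $\Gamma$.
This is a contradiction.
\end{proof}

\subsection{Ideal chains}

Let a torsion-free group $G$ act on a set $X$ so that no non-trivial element fixes two points.
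Consider the complex of finite real alternating chains spanned by the tuples $[x_{0},\dots,x_{j}]$ of points of $X$,
and let $C_{*}(G,X)$ be its complex of $G$-coinvariants.
A tuple with a repeated entry is zero.
We give $C_{j}(G,X)$ the $\ell^{1}$-norm $\|\cdot\|$, and write $x * b$ for the cone on a chain $b$ from a point $x$.
Before we take coinvariants, the chains of positive degree form a free resolution
of the kernel of the augmentation $\bbR X \to \bbR$.
Hence in degrees at least two, $C_{*}(G,X)$ computes the homology of $G$
relative to the point stabilizers \cite{BE78}.

We use two kinds of examples.
First, let $\Lambda \subset \partial\bbH^{2}$ consist of the parabolic fixed points of $\Gamma$
and the forward endpoints of the lifts of all warp curves.
No non-trivial element of $\Gamma$ fixes two points of $\Lambda$.
Since $\Gamma$ is free and the stabilizers are cyclic,
\begin{equation}
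\label{eq:H3}
H_{3}(C_{*}(\Gamma,\Lambda)) = 0.
\end{equation}
The \emph{filling norm} of a boundary $e \in C_{2}(\Gamma,\Lambda)$ is
\[
\fn{e} = \inf \{ \|a\| \mid a \in C_{3}(\Gamma,\Lambda),\ \partial a = e \}.
\]

Second, let $L$ be a hyperbolic weave with compact exterior $M$.
Let $S_{\gamma}$ denote $S$ cut along $\gamma$, and put $\Sigma_{i} = \{x_{i}\} \times S_{\gamma_{i}} \subset M$.
Then $\chi(\Sigma_{i}) = -n$.
Each of the two components of $\Sigma_{i}$ has negative Euler characteristic,
and is $\pi_{1}$-injective in $M$ because it is so in $S^{1} \times S$.
For $i \neq i'$, let $N[i,i']$ be the part of $M$ that extends from $\Sigma_{i}$ to $\Sigma_{i'}$ in the positive direction.
We call $N[i,i']$ a \emph{piece}, and $N[i,i+1]$ a \emph{slab}.

Let $N$ be $M$, a piece, or a component of some $\Sigma_{i}$.
Let $X(N)$ be the set of components of the preimage of $N \cap \partial M$ in the universal cover of $N$.
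We identify $X(M)$ with the set of parabolic fixed points in $\partial\bbH^{3}$.
The natural map $X(N) \to X(M)$ is injective.
Indeed, a lift of a component of $\Sigma_{i}$ cannot meet a horosphere in two boundary lines,
because the stabilizers of these lines do not commute.
Since the lifts are dual to a tree, it follows that a lift of a piece cannot meet a horosphere in two strips.
Thus the complex
\[
C_{*}(N) = C_{*}(\pi_{1}N, X(N))
\]
computes $H_{j}(N, N \cap \partial M;\bbR)$ for $j \geq 2$.
The isomorphism is induced by labelling the points of the universal cover equivariantly by elements of $X(N)$,
where a point that lies on an element of $X(N)$ receives that element as its label.
The complex $C_{*}(N[i,i'])$ depends only on $\gamma_{i},\dots,\gamma_{i'}$, and not on the rest of $L$.

Let $C_{*}(S_{\gamma})$ be the direct sum of the complexes of the two components.
A \emph{$\gamma$-cycle} is a cycle in $C_{2}(S_{\gamma})$ that represents the fundamental class of $S_{\gamma}$.
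By sending each lift of $\gamma$ to its forward endpoint,
we also regard a $\gamma$-cycle as an element of $C_{2}(\Gamma,\Lambda)$.
In the same way, a slab $N$ has $\pi_{1}N = \Gamma$ and $X(N) \subset \Lambda$.

Let $z$ be a $\gamma_{i}$-cycle, let $z'$ be a $\gamma_{i'}$-cycle, and let $N = N[i,i']$.
There is a chain $a \in C_{3}(N)$ with $\partial a = z'-z$.
It is unique up to a boundary, because $H_{3}(N, N \cap \partial M) = 0$.
Hence the signed hyperbolic volume of $a$, computed through $X(N) \subset \partial\bbH^{3}$,
does not depend on the choice of $a$.
We denote it by $\Vol_{L}(z,z')$.

If $J$ is a set of at least two warps and $i \in J$, then $i'$ denotes the next element of $J$ in the cyclic order.

\begin{lem}
\label{lem:volume}
Let $L$ be a hyperbolic weave, and let $z_{i}$ be a $\gamma_{i}$-cycle for each $i \in J$.
\begin{enumerate}
\item $\vol(L) = \sum_{i \in J} \Vol_{L}(z_{i},z_{i'})$.
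\item If $a \in C_{3}(N[i,i'])$ and $\partial a = z_{i'}-z_{i}$, then $|\Vol_{L}(z_{i},z_{i'})| \leq \Vt\|a\|$.
\item If $i' = i+1$, then $|\Vol_{L}(z_{i},z_{i'})| \leq \Vt\fn{z_{i'}-z_{i}}$.
\end{enumerate}
\end{lem}
\begin{proof}
Changing $z_{i}$ by $\partial b$ with $b \in C_{3}(S_{\gamma_{i}})$
adds the volume of $b$ to one term of the sum in (1) and subtracts it from the next.
So the sum does not depend on the cycles.
If the cycles and chains come from a triangulation of $M$ in which the $\Sigma_{i}$ are subcomplexes,
then the sum is the volume of a straightened fundamental cycle, which is $\vol(L)$.
This proves (1).
Statement (2) holds because no ideal tetrahedron has volume greater than $\Vt$.

For (3), extend the equivariant map $X(N[i,i+1]) \to \partial\bbH^{3}$ to $\Lambda$.
This is possible because each stabilizer is cyclic, and so has a fixed point in $\partial\bbH^{3}$.
By \eqref{eq:H3}, all chains in $C_{3}(\Gamma,\Lambda)$ with boundary $z_{i'}-z_{i}$ have the same volume.
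\end{proof}

\begin{lem}
\label{lem:standard}
One can choose a $\gamma$-cycle $s_{\gamma}$ for each warp curve $\gamma$
so that $\|s_{\gamma}\| \leq Cn$ and $\fn{s_{\gamma}-s_{\gamma'}} \leq Cn$ for all $\gamma$ and $\gamma'$.
\end{lem}
\begin{proof}
The surface $S$ is a cyclic union of $n$ copies of a square $R$ with one hole.
Up to isotopy, $\gamma$ meets each copy in one of two fixed arcs.
For each of these arcs, fix a triangulation of $R \times [0,1]$ that contains the arc as a subcomplex of $R \times \{1\}$.
Choose the two triangulations to agree on $R \times \{0\}$ and on the sides along which the copies are glued.
They assemble into a triangulation of $S \times [0,1]$ with at most $Cn$ simplices.

Label the vertices in the universal cover equivariantly by points of $\Lambda$ as follows.
A vertex over $\partial S \times [0,1]$ receives its parabolic point.
A vertex on a lift of $\gamma \times \{1\}$ receives the forward endpoint of that lift.
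Any other vertex at level $1$ receives a parabolic point of its complementary region.
The remaining labels are arbitrary, except that those at level $0$ do not depend on $\gamma$.
The triangles in $\partial S \times [0,1]$ become zero.
We obtain a chain of norm at most $Cn$ with boundary $s_{\gamma} - s$,
where $s_{\gamma}$ is a $\gamma$-cycle and $s$ does not depend on $\gamma$.
\end{proof}

\subsection{Projections}

Two $\gamma$-cycles of bounded norm can be arbitrarily far apart in the filling norm,
since the punctures on one side of $\gamma$ can be braided.
The next proposition says that such a difference cannot be carried along a filling sequence of curves at no cost.
It is important for us that all coefficients on the right-hand side are equal to one.

\begin{prop}
\label{prop:projection}
Let $\gamma_{1},\dots,\gamma_{k}$ be warp curves that fill,
and let $e_{j}$ be a difference of two $\gamma_{j}$-cycles for each $j$. Then
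\[
\fn{e_{k}} \leq \|e_{1}\| + \sum_{j=1}^{k-1} \fn{e_{j+1}-e_{j}}.
\]
\end{prop}
\begin{proof}
A \emph{$\gamma$-region} is a component $Y$ of the complement of the lifts of $\gamma$ in $\bbH^{2}$.
Each boundary line of $Y$ cuts off a closed arc of $\partial\bbH^{2}$ on the side away from $Y$,
and these arcs are disjoint.
Define $\rho_{Y} \colon \Lambda \to \Lambda$ by sending the points of each arc to the forward endpoint of its line
and fixing all other points.

Three points of $\Lambda$ have distinct images under $\rho_{Y}$ for at most one $\gamma$-region $Y$.
To see this, let $Y' \neq Y$.
The arc of $Y$ on the side of $Y'$ and the arc of $Y'$ on the side of $Y$ cover $\partial\bbH^{2}$.
So one of these two arcs contains two of the three points.

It follows that $\pi_{\gamma} = \sum_{Y} (\rho_{Y})_{*}$ is a well-defined equivariant operator on chains of degrees $2$ and $3$.
It commutes with $\partial$ and has norm at most one.
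Hence it acts on $C_{2}(\Gamma,\Lambda)$ and does not increase the filling norm.
It fixes every $\gamma$-cycle,
because each triangle of such a cycle is fixed by one of the maps $\rho_{Y}$.

Put $\pi_{j} = \pi_{\gamma_{j}}$ and $\Pi = \pi_{k} \cdots \pi_{1}$.
Since $\pi_{j}e_{j} = e_{j}$, we have the telescoping sum
\[
e_{k} - \Pi e_{1} = \sum_{j=1}^{k-1} \pi_{k} \cdots \pi_{j+1}(e_{j+1}-e_{j}).
\]
It remains to show that $\fn{\Pi e} \leq \|e\|$ for every boundary $e$.

Write $\Pi = \sum_{\mathbf{Y}} (\rho_{\mathbf{Y}})_{*}$,
where $\mathbf{Y} = (Y_{1},\dots,Y_{k})$ ranges over the tuples in which $Y_{j}$ is a $\gamma_{j}$-region,
and $\rho_{\mathbf{Y}} = \rho_{Y_{k}} \circ \dots \circ \rho_{Y_{1}}$.
For each triangle, at most one term of this sum is non-zero.
A hyperbolic element that stabilizes $\mathbf{Y}$ would have its axis in the closure of every $Y_{j}$,
which is impossible because the curves fill.
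So the stabilizer of $\mathbf{Y}$ is trivial or parabolic,
and we can choose points $o(\mathbf{Y}) \in \Lambda$ equivariantly.
For a triangle $\tau$, put
\[
h(\tau) = \sum_{\mathbf{Y}} o(\mathbf{Y}) * (\rho_{\mathbf{Y}})_{*}\tau.
\]
The operator $h$ is equivariant and has norm at most one.
If $\sigma$ is a tetrahedron with vertices in $\Lambda$,
then each $(\rho_{\mathbf{Y}})_{*}\partial\sigma$ is a cycle, and so it is the boundary of its cone.
Thus $\partial h \partial\sigma = \Pi\partial\sigma$.
Hence $\Pi e = \partial h(e)$ for every boundary $e \in C_{2}(\Gamma,\Lambda)$, as required.
\end{proof}

\section{Cutting an efficient cycle}
\label{section:cut}

In this section, we construct a fundamental cycle that splits along a given family of the surfaces $\Sigma_{i}$
and whose norm is close to the minimum $\vol(L)/\Vt$.

\begin{prop}
\label{prop:cut}
Let $L$ be a hyperbolic $m \times n$-weave, and let $J$ be a set of at least two warps.
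Then there are $\gamma_{i}$-cycles $z_{i}$ and chains $a_{i} \in C_{3}(N[i,i'])$ for $i \in J$
such that $\partial a_{i} = z_{i'}-z_{i}$ and
\[
\Vt \sum_{i \in J} \bigl( \|a_{i}\| + \|z_{i}\| \bigr) \leq \vol(L) + C|J|\,n\log(mn).
\]
\end{prop}

Identify the interior of $M$ with $\bbH^{3}/G$, and let $\Sigma = \bigcup_{i \in J}\Sigma_{i}$.
We say that $\Sigma$ has \emph{vertical ends}
if it meets some neighborhood of the cusps in totally geodesic annuli orthogonal to the horotori.

\begin{lem}
\label{lem:area}
After an isotopy, $\Sigma$ is piecewise smooth, has vertical ends, and satisfies $\Area(\Sigma) \leq 2\pi|J|n+1$.
\end{lem}
\begin{proof}
We use the following standard consequence of \cite[Section 6]{HS88}, \cite[Section 7]{FHS83}, and \cite{Waldhausen68}.
In a compact orientable irreducible Riemannian $3$-manifold with convex boundary,
a properly embedded orientable incompressible surface without closed components
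is isotopic rel boundary to a surface of least area in its homotopy class rel boundary.

First isotope $\Sigma$ so that it has vertical ends.
Straightening an ideal triangulation of $\Sigma$ gives a singular surface of area $2\pi|\chi(\Sigma)| = 2\pi|J|n$,
which consists of vertical strips far out in the cusps.
Truncate the cusps along distant horotori to obtain a compact manifold $M_{0}$.
In $\partial M_{0}$, join the boundary of the truncated singular surface to $\Sigma \cap \partial M_{0}$
by the Euclidean straight-line homotopy.
Since $M_{0}$ is aspherical, the resulting map is homotopic rel boundary to $\Sigma \cap M_{0}$.

On a unit collar of $\partial M_{0}$, enlarge the horotori by a bounded factor so that the boundary becomes convex.
As the truncation moves outward, the area of our map in this larger metric tends to $2\pi|J|n$,
and the area of $\Sigma \setminus M_{0}$ tends to zero.
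It now suffices to replace $\Sigma \cap M_{0}$ by a surface of least area for the larger metric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Place $\Sigma$ as in Lemma~\ref{lem:area}.
We call the components of its preimage in $\bbH^{3}$ \emph{walls},
and the components of their complement \emph{chambers}.
Each wall or chamber $U$ has its set of parabolic points $X(U) \subset X(M)$.
Fix disjoint cusp neighborhoods in which $\Sigma$ is vertical.
Choose an equivariant Borel map $\lambda \colon \bbH^{3} \to X(M)$ such that
\begin{itemize}
\item $\lambda(U) \subset X(U)$ for each wall or chamber $U$,
\item $\lambda$ sends each horoball over a cusp neighborhood to its center, and
\item $\lambda$ takes finitely many values on each compact set.
\end{itemize}

\emph{Subdividing a simplex.}
Let $\sigma$ be a geodesic simplex of dimension at most three
whose vertices miss the walls and whose edges are transverse to them.
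Let $\nu(\sigma)$ be the number of points in which its edges meet the walls.
For each wall that separates the vertices of $\sigma$,
draw in the abstract simplex a normal disk, arc, or point that induces the same partition of the vertices.
Since the walls are disjoint, we can draw these disjointly, in the order in which the walls separate the vertices.
They divide $\sigma$ into at most $1+\nu(\sigma)$ polytopes of bounded complexity,
each of which corresponds to a chamber.

Label each original vertex $x$ by $\lambda(x)$.
If a wall $W$ separates the ends of an edge, then it meets the edge in an odd number of points.
Label the corresponding new vertex by the value of $\lambda$ at the middle one of these points.
A cell that corresponds to a wall or chamber $U$ then has all its labels in $X(U)$.

We assign a chain $[P]$ to each oriented cell $P$ by induction on the dimension.
A vertex is assigned its label.
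For any other cell, $[P]$ is the average of the cones on $[\partial P]$ from the labels of the vertices of $P$.
Then $\partial[P] = [\partial P]$ and $\|[P]\| \leq C$.
If $P$ is a simplex, then $[P]$ is simply the tuple of its labels.
The construction is equivariant, alternating in the vertices of $\sigma$, and compatible with passing to faces.
For a tetrahedron $\sigma$, summing over its $3$-cells $P$ and its normal disks $D$, we obtain
\begin{equation}
\label{eq:cells}
\sum_{P}\|[P]\| + \sum_{D}\|[D]\| \leq 1 + C\nu(\sigma).
\end{equation}

\emph{Smearing.}
Let $\sigma_{\ell}$ be a positively oriented regular tetrahedron with edge length $\ell = 2\log(mn)$,
and let $v_{\ell}$ be its volume.
Let $\mu$ be the invariant measure on $G \backslash \Isom^{+}(\bbH^{3})$ of total mass $\vol(L)$.
A half-turn exchanges two vertices of an equilateral triangle $\tau$ and fixes the third. Hence
\begin{equation}
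\label{eq:cancel}
\int f(g\tau)\,d\mu(g) = 0
\end{equation}
for every integrable, alternating, $G$-invariant function $f$ on triangles.

Let $a_{i}$ be $v_{\ell}^{-1}$ times the integral of $\sum_{P}[P]$,
where $P$ ranges over the $3$-cells of $g\sigma_{\ell}$ whose chambers cover $N[i,i']$.
Define $z_{i}$ in the same way from the normal disks whose walls cover $\Sigma_{i}$,
oriented by means of the coorientation of $\Sigma_{i}$.
A tetrahedron inside one of the chosen horoballs contributes zero,
and the other tetrahedra form a relatively compact family modulo $G$.
So $a_{i} \in C_{3}(N[i,i'])$ and $z_{i} \in C_{2}(S_{\gamma_{i}})$ are finite chains.
By \eqref{eq:cancel}, the cells in the faces of $g\sigma_{\ell}$ do not contribute to their boundaries.
Thus $\partial z_{i} = 0$ and $\partial a_{i} = z_{i'}-z_{i}$.

\emph{The homology classes.}
For a piece $N$, the kernel of $H_{2}(\partial N, N \cap \partial M) \to H_{2}(N, N \cap \partial M)$
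is spanned by the class of $\partial N$.
Hence there is a single number $t$ such that every $z_{i}$ represents $t$ times the fundamental class of $\Sigma_{i}$.
By Lemma~\ref{lem:volume}(1) and linearity, the total signed volume of the $a_{i}$ is $t\vol(L)$.

On the other hand, let $K(\sigma)$ be the sum of the chains of the top-dimensional cells of $\sigma$.
Then $K$ is a chain map into the alternating chains on $\bbH^{3} \cup \partial\bbH^{3}$.
Define $H(\sigma)$ inductively as the average of the cones on $K(\sigma)-\sigma-H(\partial\sigma)$
from the vertices of $\sigma$.
Then $H$ is equivariant and alternating,
$\|H(\sigma)\| \leq C(1+\nu(\sigma))$, and $K(\sigma)-\sigma = \partial H(\sigma) + H(\partial\sigma)$.
Since the signed volume $\Vol$ is a bounded cocycle,
\[
\Vol K(g\sigma_{\ell}) - v_{\ell} = \Vol H(g\,\partial\sigma_{\ell}),
\]
and the right-hand side has integral zero by \eqref{eq:cancel}.
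So the total signed volume of the $a_{i}$ is $\vol(L)$.
Hence $t=1$, and each $z_{i}$ is a $\gamma_{i}$-cycle.

\emph{The norms.}
The Crofton formula, applied to each of the six edges, gives
\[
\int \nu(g\sigma_{\ell})\,d\mu(g) = 3\ell\Area(\Sigma) \leq C\ell|J|n.
\]
This also justifies the integrability used above. By \eqref{eq:cells},
\[
\sum_{i \in J}\bigl( \|a_{i}\|+\|z_{i}\| \bigr) \leq v_{\ell}^{-1}\bigl( \vol(L) + C\ell|J|n \bigr).
\]
The dihedral angle $\theta$ of $\sigma_{\ell}$ satisfies $\cos\theta = \cosh\ell/(1+2\cosh\ell)$,
and the Schl\"{a}fli formula reads $dv_{\ell} = -3\ell\,d\theta$.
Hence $\Vt - v_{\ell} \leq C\ell e^{-\ell} \leq C/(mn)$.
Since $\vol(L) \leq \Vo\,mn$ and $v_{\ell}$ is bounded away from zero, the proposition follows.
\end{proof}

\section{The area law}
\label{section:area}

In this section, we prove that the volume is nearly additive.
We first cut in one direction, which requires less than genericity.

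\begin{thm}
\label{thm:glue}
Let $L$ be a hyperbolic $m \times n$-weave whose diagram is cut into $r$ columns, each with at least $2k$ warps.
Suppose that the resulting swatches $L_{1},\dots,L_{r}$ are hyperbolic.
Suppose also that in each column the first $k$ warp curves fill and the last $k$ warp curves fill. Then
\[
\Bigl| \vol(L) - \sum_{a=1}^{r}\vol(L_{a}) \Bigr| \leq Ckrn\log(mn).
\]
\end{thm}
\begin{proof}
Let $\mathcal{L}$ and $\mathcal{L}'$ be the two families $\{L\}$ and $\{L_{1},\dots,L_{r}\}$, in either order,
and write $\vol(\mathcal{L})$ for the total volume of a family.
The two families are assembled from the same columns.
It suffices to show that $\vol(\mathcal{L}') \leq \vol(\mathcal{L}) + Ckrn\log(mn)$.

Let $J$ consist of the first $k$ and the last $k$ warps of every column.
Apply Proposition~\ref{prop:cut} to each member of $\mathcal{L}$.
We obtain cycles $z_{i}$ and chains $a_{i}$ with
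\begin{equation}
\label{eq:budget}
\Vt\sum_{i \in J}\bigl( \|a_{i}\|+\|z_{i}\| \bigr) \leq \vol(\mathcal{L}) + Ckrn\log(mn).
\end{equation}

Consider one column. Number its warps $1,\dots,q$, and put $l = q-k+1$.
Then $l>k$, and $k \geq 2$ because a single curve does not fill.
Let $s_{j} = s_{\gamma_{j}}$ be the cycles of Lemma~\ref{lem:standard}.
For $j<k$ and for $l \leq j<q$, the chain $a_{j}$ lies in a slab, so $\fn{z_{j+1}-z_{j}} \leq \|a_{j}\|$.
Apply Proposition~\ref{prop:projection} to $e_{j} = z_{j}-s_{j}$,
first for $j = 1,\dots,k$ and then for $j = q,q-1,\dots,l$. This gives
\begin{align*}
\fn{z_{k}-s_{k}} &\leq \|z_{1}\| + \sum_{j=1}^{k-1}\|a_{j}\| + Ckn, \\
\fn{z_{l}-s_{l}} &\leq \|z_{q}\| + \sum_{j=l}^{q-1}\|a_{j}\| + Ckn.
\end{align*}

We now compute $\vol(\mathcal{L}')$ by Lemma~\ref{lem:volume}(1), using in each column the cycles
\[
s_{1},\ \dots,\ s_{k-1},\ z_{k},\ z_{l},\ s_{l+1},\ \dots,\ s_{q}.
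\]
The piece $N[k,l]$ is the same in $\mathcal{L}$ and in $\mathcal{L}'$.
By Lemma~\ref{lem:volume}(2), it contributes at most $\Vt\|a_{k}\|$.
By Lemma~\ref{lem:volume}(3), the two slabs next to it contribute at most
\[
\Vt\bigl( \fn{z_{k}-s_{k}} + \fn{z_{l}-s_{l}} + Cn \bigr).
\]
Every other slab, including one that joins the end of a column to the beginning of a column,
lies between two of the cycles $s_{j}$ and contributes at most $Cn$.
When we add these bounds over all columns, each term of the sum in \eqref{eq:budget} occurs at most once,
and the other terms add up to at most $Ckrn$.
The assertion follows from \eqref{eq:budget}.
\end{proof}

\begin{thm}
\label{thm:area}
There is a universal constant $C$ with the following property.
Let $L$ be a $k$-generic $m \times n$-weave.
Cut its diagram into $r$ columns and $s$ rows, each of width at least $2k$,
and let $L_{ab}$ be the resulting swatches. Then
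\[
\Bigl| \vol(L) - \sum_{a,b} \vol(L_{ab}) \Bigr| \leq C k (rn+sm) \log(mn).
\]
\end{thm}
\begin{proof}
Every swatch with both sides at least $k$ is hyperbolic and $k$-generic.
By Lemma~\ref{lem:fill}, the hypotheses of Theorem~\ref{thm:glue} hold for the columns $L_{a}$ of $L$.
After we exchange the roles of warps and wefts, they also hold for the rows of each $L_{a}$.
If $L_{a}$ has $m_{a}$ warps, then the total error is at most
$Ckrn\log(mn) + \sum_{a} Cks\,m_{a}\log(mn)$.
\end{proof}

\section{Volumes of random weaves}
\label{section:random}

In this section, we study the distribution of the volume.
Let the values $c(i,j)$ be independent and equal to $1$ with probability $p$,
and let $V_{m,n}$ be the volume of the resulting weave.
Constants may now depend on $p$, $A$, and $\varepsilon$.
They can be chosen uniformly for $p$ in a compact subset of $(0,1)$.

\begin{thm}
\label{thm:random}
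Let $0<p<1$, $A \geq 1$, and $\varepsilon>0$.
There are a number $v(p) \geq p(1-p)\Vo$ and a constant $C = C(p,A,\varepsilon)$
such that the following hold for $m,n \geq 2$.
\begin{enumerate}
\item $|\bbE V_{m,n} - v(p)mn| \leq C(m+n)\log^{2}(mn)$.
\item If $n \leq m \leq n^{A}$, then $\|V_{m,n} - \bbE V_{m,n}\|_{L^{4}} \leq C\sqrt{mn}\,\log^{3}(mn)$.
\item If $n^{1+\varepsilon} \leq m \leq n^{A}$, then the law of $V_{m,n}$ is within Wasserstein distance
$C\sqrt{mn}/\log(mn)$ of the normal law with the same mean and variance.
\end{enumerate}
\end{thm}

Two given wefts are comparable along $k$ given warps with probability at most $2(1-p(1-p))^{k}$,
and the same holds with warps and wefts exchanged. Put
\[
k(m,n) = \left\lceil \frac{10\log(mn)}{p(1-p)} \right\rceil.
\]
If $m,n \geq k(m,n)$, then a union bound gives
\begin{equation}
\label{eq:generic}
\mathbb{P}\bigl( \text{the weave is not $k(m,n)$-generic} \bigr) \leq mn(m+n)(mn)^{-10} \leq (mn)^{-8}.
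\end{equation}

\begin{lem}
\label{lem:error}
Let $2 \leq n \leq m \leq n^{A}$.
Cut a random $m \times n$-weave into $r \leq m$ columns whose widths differ by at most one.
Let $E$ be its volume minus the total volume of these swatches.
Then $\|E\|_{L^{4}} \leq Crn\log^{2}(mn)$.
\end{lem}
\begin{proof}
Let $k = k(m,n)$. We always have $|E| \leq \Vo\,mn$.
This suffices if some column has width less than $2k$, since then $m \leq 2kr$.
It also suffices if $n<k$, since then $m$ and $n$ are bounded in terms of $p$ and $A$.
In the remaining case, we apply Theorem~\ref{thm:glue} when the weave is $k$-generic,
and we use \eqref{eq:generic} otherwise.
\end{proof}

\begin{lem}
\label{lem:lower}
Let $L$ be a hyperbolic weave.
Let $u_{i}$ be the number of cyclic sign changes of the sequence $c(i+1,\cdot)-c(i,\cdot)$, with zeros ignored.
Then $\vol(L) \geq \Vo\sum_{i}u_{i}$.
\end{lem}
\begin{proof}
By Agol, Storm, and Thurston \cite[Theorem 9.1]{AST07},
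the volume of a hyperbolic $3$-manifold is at least $\Vt/2$ times
the simplicial volume of the manifold obtained by cutting along an incompressible surface and doubling along it.
Cut along all the $\Sigma_{i}$.
The double of the slab $N[i,i+1]$ is the exterior of the $2 \times n$-weave formed by these two warps.
If $u_{i}>0$, then deleting wefts from this weave gives the alternating $2 \times u_{i}$-weave,
whose volume is $2u_{i}\Vo$ \cite{CKP16}.
Deleting a weft is a Dehn filling, which does not increase simplicial volume \cite[Chapter 6]{Thurston78}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
(1) Put $f(m,n) = \bbE V_{m,n}/(mn)$.
Cut a random $rm \times sn$-weave into $m \times n$ swatches.
Theorem~\ref{thm:area} and \eqref{eq:generic} give
\begin{equation}
\label{eq:mean}
|f(rm,sn)-f(m,n)| \leq C\,\frac{m+n}{mn}\log^{2}(rsmn).
\end{equation}
Here we may assume that $m,n \geq 2k(rm,sn)$, since otherwise \eqref{eq:mean} follows from $0 \leq f \leq \Vo$.
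Applying \eqref{eq:mean} repeatedly with $r=s=2$, we see that $f(2^{j}m,2^{j}n)$ converges as $j \to \infty$,
and that the limit differs from $f(m,n)$ by at most $C(m+n)\log^{2}(mn)/(mn)$.
Applying \eqref{eq:mean} to swatches of size $2^{j} \times 2^{j}$, we see that this limit equals
\[
v(p) = \lim_{j \to \infty} f(2^{j},2^{j})
\]
for all $m$ and $n$. This proves (1).

Each entry of $c(i+1,\cdot)-c(i,\cdot)$ is non-zero with probability $2p(1-p)$,
and the signs of the non-zero entries are independent and uniform.
So $\bbE u_{i} \geq p(1-p)n-1$.
Since $u_{i} \leq n$ and a random $n \times n$-weave is hyperbolic with probability tending to one,
Lemma~\ref{lem:lower} gives $v(p) \geq p(1-p)\Vo$.

(2) We may assume that $A \geq 3$.
Cut the diagram across its longer side into two halves whose widths differ by at most one.
Repeat this for each half, and stop when both sides of a block are at most $3$.
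The process has $O(\log(mn))$ generations.
Every block has sides $a \geq b \geq 2$ with $a \leq \max(b^{A},2b+1) = b^{A}$.

For a block $B$ that is cut, let $E_{B}$ be the volume of its swatch minus the volumes of its two halves.
For a block that is not cut, let $E_{B}$ be the volume of its swatch.
Then $V_{m,n} = \sum_{B}E_{B}$.
Lemma~\ref{lem:error} gives $\|E_{B}\|_{L^{4}}^{2} \leq Cab\log^{4}(mn)$.
The blocks in one generation are disjoint, so their variables $E_{B}$ are independent and their areas add up to at most $mn$.
For independent centered random variables, expanding the fourth power gives
\[
\bbE\Bigl( \sum X_{j} \Bigr)^{4} \leq 3\Bigl( \sum\|X_{j}\|_{L^{4}}^{2} \Bigr)^{2}.
\]
Hence each generation contributes at most $C\sqrt{mn}\log^{2}(mn)$ to $\|V_{m,n}-\bbE V_{m,n}\|_{L^{4}}$.
Summing over the generations proves (2).

(3) We may assume that $n$ is large.
Cut the weave into $r = \lceil\log^{24}(mn)\rceil$ columns as in Lemma~\ref{lem:error}.
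Their widths lie between $n$ and $n^{A}$.
Let $X_{1},\dots,X_{r}$ be their centered volumes, and let $\sigma^{2}$ be the variance of $X = \sum_{j}X_{j}$.
By (2),
\[
\beta := \sum_{j}\bbE|X_{j}|^{3} \leq Cr^{-1/2}(mn)^{3/2}\log^{9}(mn).
\]
The Wasserstein distance from the law of $X$ to the centered normal law of variance $\sigma^{2}$
is at most $\beta/\sigma^{2}$ by the $L^{1}$ Berry--Esseen inequality \cite[Corollary 4.2]{CGS11}.
It is also trivially at most $2\sigma$.
Hence it is at most $2\beta^{1/3} \leq C\sqrt{mn}/\log(mn)$.
Finally, Lemma~\ref{lem:error} and the assumption $m \geq n^{1+\varepsilon}$ give
\[
\|V_{m,n}-\bbE V_{m,n}-X\|_{L^{2}} \leq Cn\log^{26}(mn) \leq C\sqrt{mn}/\log(mn).
\]
This bounds both the distance between the two laws and the difference between their standard deviations, and (3) follows.
\end{proof}

We finish by showing that $\sqrt{mn}$ is the correct scale for the fluctuations, on average over $p$.

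\begin{prop}
\label{prop:sharp}
We have $v(p) \to 0$ as $p \to 0$.
Moreover, there are constants $0<p_{0}<1/2$ and $\kappa>0$ such that
\[
\int_{p_{0}}^{1/2}\sqrt{\Var V_{m,n}}\;dp \geq \kappa\sqrt{mn}
\]
whenever $n \leq m \leq n^{A}$ and $n$ is sufficiently large.
\end{prop}
\begin{proof}
Fix an integer $t$, and suppose first that $t$ divides $n$.
Repeat the proof of Lemma~\ref{lem:standard} with a rectangle $R$ that has $t$ holes.
There are now $2^{t}$ arcs.
Let $\alpha$ be the arc that passes below all the holes,
and let $D \subset R$ be a triangle with $t$ holes that lies above $\alpha$.
For the arc $\alpha$, use a product triangulation on $D \times [0,1]$
and a triangulation independent of $t$ on the rest of $R \times [0,1]$.
Label the vertices over $D \times [0,1]$ by parabolic points of the corresponding lift of $D$,
independently of the level.
Each tetrahedron of $D \times [0,1]$ has a vertical edge, and so becomes zero.

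It follows that $\fn{s_{\gamma}-s} \leq C_{0}n/t + C_{t}|\gamma|$,
where $|\gamma|$ is the number of holes that $\gamma$ passes above,
$C_{0}$ is universal, and $C_{t}$ depends only on $t$.
By Lemma~\ref{lem:volume}, we obtain $v(p) \leq 2\Vt(C_{0}/t + C_{t}p)$.
Since $t$ is arbitrary, $v(p) \to 0$.

Choose $p_{0}<1/2$ with $v(p_{0})<v(1/2)$.
Let $Z = \sum_{i,j}c(i,j)$. By the Cauchy--Schwarz inequality,
\[
\frac{d}{dp}\bbE V_{m,n} = \frac{\Cov(V_{m,n},Z)}{p(1-p)} \leq \sqrt{\frac{mn\Var V_{m,n}}{p(1-p)}}.
\]
Integrate from $p_{0}$ to $1/2$ and apply Theorem~\ref{thm:random}(1) at the two endpoints.
\end{proof}

\section{Further questions}
\label{section:question}

\subsection{Fluctuations}

For a square weave, our bound on the error of one cut exceeds the expected size of the fluctuations by a logarithmic factor.
For this reason Theorem~\ref{thm:random}(3) is restricted to oblong weaves.

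\begin{ques}
Does $(V_{n,n}-v(p)n^{2})/n$ converge in law to a non-degenerate normal distribution for every $0<p<1$?
What is the value of $v(1/2)$?
\end{ques}

\subsection{Weaves that are not generic}

If several threads stay parallel for a long distance,
then the stabilizers in the proof of Proposition~\ref{prop:projection} can contain free subgroups of rank two,
and the argument stops.

\begin{ques}
Is there a function $\eta(w) \to 0$ such that, for every weave cut into $w \times w$ swatches,
the volume differs from the total volume of the swatches by at most $\eta(w)$ per crossing?
\end{ques}

Our error terms are too large to say anything about weaves whose volume is linear in $m+n$.
In particular, they do not bear on Yoshida's conjecture on the smallest volume
of a hyperbolic $n \times n$-weave \cite[Conjecture 5.3]{Yoshida26}.

\end{document}
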